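\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[K-polystability of the conic and the diagonal]{On K-polystability for the plane with a conic and the quadric with its diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
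\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine by an elementary argument when the projective plane with a multiple of a smooth conic, and $\pr^1\times\pr^1$ with a multiple of the diagonal, are K-polystable. The result is due to Li--Sun and Fujita. Our proof consists of differentiating polynomials and counting their leading monomials.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

Throughout, the base field $\Bbbk$ is algebraically closed of characteristic zero. K-semistability of a log Fano pair asks for one inequality for each prime divisor over the pair. K-polystability asks in addition that the cases of equality come from automorphisms. Even on $\pr^2$ there are many prime divisors to examine, and one usually begins by discarding most of them with the help of a general theorem. In this article we show that no such reduction is needed for the following result.

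\begin{thm}[{\cite[Example 3.12]{LS}, \cite[Theorem 1.1]{maedatype}}]\label{mainthm}
\begin{enumerate}
\item\label{mainthm1}
For a smooth conic $C\subset\pr^2$ and $\delta\in[0,1)\cap\Q$, the pair $(\pr^2,\delta C)$ is K-semistable exactly when $\delta\leq 3/4$, and K-polystable exactly when $\delta<3/4$.
\item\label{mainthm2}
For the diagonal $C\subset\pr^1\times\pr^1$ and $\delta\in(0,1)\cap\Q$, the pair $(\pr^1\times\pr^1,\delta C)$ is K-semistable exactly when $\delta\leq 1/2$, and K-polystable exactly when $\delta<1/2$.
\end{enumerate}
\end{thm}

This is the essential case in the classification of K-polystable log del Pezzo pairs of Maeda type \cite[\S 7]{maedatype}. Over the complex numbers it follows from the analytic works \cite{LS, B}. Fujita's algebraic proof \cite{maedatype} reduces to dreamy plt-type divisors by the minimal model program, and then studies the corresponding chains of blowups case by case. For \eqref{mainthm2} it also uses the K-semistability of $\pr^1\times\pr^1$.

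Several other approaches have become available since. The shortest to state is to let $\PGL(2)$ act on the pair and to test its only invariant divisor $C$. The difficulty then lies in Zhuang's theorem \cite[Theorem 1.1]{zhuang} that equivariant K-polystability for a reductive group implies K-polystability. Zhang and Zhou \cite[Theorem 1.7]{ZZ} obtain a more general statement from the delta invariants of projective cones, with K-polystability of the ambient variety as a hypothesis. Denisova \cite{denisova} computes the delta invariant of the pair in \eqref{mainthm1} for $\delta\leq 3/4$ by the method of Abban and Zhuang \cite{AZ}. It equals one, which gives K-semistability but does not decide K-polystability.

Our proof starts from the definition used in \cite{maedatype}, treats the two surfaces together, and quotes no theorem on K-stability. It does not use the minimal model program, equivariant reduction, inversion of adjunction or Zariski decompositions. It rests on one observation: in coordinates $(u,w)$, the operator $\partial/\partial w$ lowers $\ord_F$ by at most $A_X(F)-\ord_F(u)$. This bounds $\ord_F(f)$ in terms of the leading monomial of $f$, and K-semistability follows from the barycenters of two polygons. In the case of equality we compare the corners of these polygons at the origin. The same observation then shows that $\ord_F$ is a monomial valuation, and this gives K-polystability.

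The closest earlier work is \cite{AZ}. Proposition \ref{polygon_prop} \eqref{polygon1} is a special case of the flag estimate obtained there by inversion of adjunction. Counting leading monomials is the basic device of the theory of Okounkov bodies \cite{LM}, and linear interpolation in $\delta$ is standard \cite{LS, ZZ}. Our use of differential forms parallels the proofs of the Shestakov--Umirbaev inequality in \cite{kuroda, venereau}. The expansion of the volume function near zero also plays a role in \cite[\S 6]{maedatype}, for plt-type divisors. What we contribute is the direct route through these ideas, and in particular the treatment of equality.

In \S\ref{K_section} we fix the definitions and a common notation for the two pairs. The estimates are proved in \S\ref{surface_section}. The short \S\ref{product_section} concerns one-parameter subgroups, and \S\ref{proof_section} contains the proof of Theorem \ref{mainthm}.

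\section{K-stability of the two pairs}\label{K_section}

From now on, $(X,H,C,d)$ denotes one of
\[
(\pr^2,\ \sO(1),\ \text{a smooth conic},\ 2),\qquad
(\pr^1\times\pr^1,\ \sO(1,1),\ \text{the diagonal},\ 1).
\]
In both cases
\[
-K_X\sim(d+1)H,\qquad C\sim dH,\qquad (H\cdot C)=2,\qquad (H^{\cdot 2})=\frac{2}{d},
\]
and the threshold in Theorem \ref{mainthm} is
\[
\delta_0:=1-\frac{1}{2d}.
\]
For $\delta\in[0,1)\cap\Q$, put $L:=-(K_X+\delta C)\sim_\Q(d+1-d\delta)H$.

\begin{definition}\label{beta_dfn}
Let $F$ be a prime divisor over $X$, lying on a smooth projective surface $Y$ with a birational morphism $\pi\colon Y\to X$. Its center is $c_X(F):=\pi(F)$, and its log discrepancy is $A_X(F):=1+\ord_F(K_Y-\pi^*K_X)\in\Z_{>0}$.
\begin{enumerate}
\item
Write $H^0(X,mH-tF)$ for the space of sections of $mH$ vanishing to order at least $t$ along $F$, and put
\begin{align*}
\vol(H-tF)&:=\limsup_{m\to\infty}\frac{\dim H^0(X,mH-mtF)}{m^2/2},\\
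S(F)&:=\frac{1}{(H^{\cdot 2})}\int_0^\infty\vol(H-tF)\,dt,\\
\beta_\delta(F)&:=A_X(F)-\delta\ord_F(C)-(d+1-d\delta)S(F).
\end{align*}
\item
We call $F$ \emph{dreamy} if, for some $r>0$ with $rL$ Cartier, the algebra $\bigoplus_{k,j\geq 0}H^0(X,krL-jF)$ is finitely generated.
\item
An action $\rho\colon\G_m\times X\to X$ gives an inclusion $\rho^*\colon\Bbbk(X)\to\Bbbk(X)(t)$, hence a valuation $v_\rho:=\ord_{(t^{-1})}\circ\rho^*$. We call $F$ \emph{product-type over $(X,\delta C)$} if $\ord_F=v_\rho$ for an action $\rho$ preserving $\delta C$.
\end{enumerate}
\end{definition}

\begin{definition}\label{K_dfn}
The pair $(X,\delta C)$ is \emph{K-semistable} if $\beta_\delta(F)\geq 0$ for all dreamy $F$. It is \emph{K-polystable} if, in addition, every dreamy $F$ with $\beta_\delta(F)=0$ is product-type over $(X,\delta C)$.
\end{definition}

\begin{remark}
By homogeneity of the volume, $\beta_\delta(F)$ is the invariant $\hat{\beta}_{(X,\delta C)}(F)$ of \cite{maedatype} multiplied by the positive number $A_X(F)-\delta\ord_F(C)$. So Definition \ref{K_dfn} agrees with \cite[Definition 2.4]{maedatype}. For its equivalence with the definition by test configurations, see \cite{li, vst, ha}.
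\end{remark}

\section{Valuations and leading monomials}\label{surface_section}

Fix a prime divisor $F$ over $X$ and a closed point $p\in c_X(F)$. Write $v:=\ord_F$, $A:=A_X(F)$ and $S:=S(F)$, with $v(0)=\infty$. A function $g$ regular at $p$ has $v(g)\geq 0$, and $v(g)=0$ if $g(p)\neq 0$.

\subsection{Differentiation}

Let $\Spec\Bbbk[u,w]\simeq\A^2$ be an open subset of $X$ with origin $p$. The \emph{leading exponent} of a nonzero polynomial $f=\sum f_{ij}u^iw^j$ is the lexicographically smallest $(i,j)$ with $f_{ij}\neq 0$. Equivalently, $f=u^ig$ where $g(0,w)$ vanishes to order exactly $j$ at $w=0$. We say that $v$ is \emph{monomial in $(u,w)$} if
\[
v(f)=\min\{i\,v(u)+j\,v(w)\mid f_{ij}\neq 0\}
\]
for all such $f$.

\begin{lemma}\label{diff_lem}
Put $a:=v(u)$ and $b:=A-v(u)$. Let $f\in\Bbbk[u,w]$ be nonzero.
\begin{enumerate}
\item\label{diff1}
We have $v(\partial f/\partial w)\geq v(f)-b$. In particular, $0\leq v(w)\leq b$.
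\item\label{diff2}
If $f$ has leading exponent $(i,j)$, then $v(f)\leq ai+bj$.
\item\label{diff3}
If $v(u)+v(w)=A$, then $v$ is monomial in $(u,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{diff1}
Let $z$ be an equation of $F$ at its generic point. There, each of $\mathrm{d}u/u$ and $\mathrm{d}f/f$ is the sum of an integer multiple of $\mathrm{d}z/z$ and a regular form. Hence
\[
\frac{\mathrm{d}u}{u}\wedge\frac{\mathrm{d}f}{f}
=\frac{\partial f/\partial w}{uf}\,\mathrm{d}u\wedge\mathrm{d}w
\]
has at most a simple pole along $F$. The form $\mathrm{d}u\wedge\mathrm{d}w$ generates the canonical sheaf of $X$ near $p$, so it vanishes to order $A-1$ along $F$. Therefore
\[
v(\partial f/\partial w)-a-v(f)+A-1\geq -1,
\]
as claimed. Taking $f=w$ gives $v(w)\leq b$.

\eqref{diff2}
Write $f=u^ig$. Since the characteristic is zero, $\partial^jg/\partial w^j$ does not vanish at $p$. Applying \eqref{diff1} $j$ times, we get $0=v(\partial^jg/\partial w^j)\geq v(g)-bj$.

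\eqref{diff3}
Here $b=v(w)$, so the operator $w\,\partial/\partial w$ does not lower $v$, by \eqref{diff1}. By symmetry, neither does $u\,\partial/\partial u$. Thus both operators preserve each subspace $\{f\in\Bbbk[u,w]\mid v(f)\geq t\}$. The monomials $u^iw^j$ are joint eigenvectors with distinct pairs of eigenvalues, so this subspace is spanned by monomials. It follows that every monomial occurring in $f$ has value at least $v(f)$, and so $v(f)$ is the minimum of these values.
\end{proof}

\begin{remark}
The last two statements are known by other means. Statement \eqref{diff2} is a form of inversion of adjunction for the curve $u=0$. For \eqref{diff3}, compare \cite[Corollary 5.4]{JM}.
\end{remark}

\subsection{Two polygons}

By a \emph{standard chart} we mean an open subset $\A^2_{x,y}\subset X$ of the following kind. On $\pr^2$, we take $(x,y)=(z_1/z_0,z_2/z_0)$ for some homogeneous coordinates. On $\pr^1\times\pr^1$, we take affine coordinates $x$ and $y$ on the two factors. Every point is the origin of a standard chart. If the point lies on $C$, the chart can be chosen so that $C$ is given by $y=x^d$, and we then call it \emph{adapted}.

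In a standard chart, $H^0(X,mH)$ is the span of the monomials $x^iy^j$ with $(i,j)\in mP_0$. Here $P_0$ is the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$ if $d=2$, and the square $[0,1]^2$ if $d=1$. Let $P_C$ be the triangle with vertices $(0,0)$, $(1/d,0)$, $(0,2)$.

For a standard chart with origin $p$, we consider the following choices of coordinates $(u,w)$ and of a polygon $P$. The second is allowed only if the chart is adapted.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
 & (u,w) & P & \text{barycenter }(\bar{s}_1,\bar{s}_2)\text{ of }P\\ \hline
\text{(I)} & (x,\,y) & P_0 & \left(\frac{1}{d+1},\,\frac{1}{d+1}\right)\\
\text{(II)} & (y-x^d,\,x) & P_C & \left(\frac{1}{3d},\,\frac{2}{3}\right)
\end{array}
\]
Each polygon has area $1/d=(H^{\cdot 2})/2$ and coincides with $\R_{\geq 0}^2$ near the origin.

\begin{proposition}\label{polygon_prop}
Take either choice, and put $a:=v(u)$ and $b:=A-v(u)$.
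\begin{enumerate}
\item\label{polygon1}
We have $S\leq a\bar{s}_1+b\bar{s}_2$.
\item\label{polygon2}
Suppose that equality holds in \eqref{polygon1} and that $c_X(F)=\{p\}$. Then every standard chart $\A^2_{x',y'}$ with origin $p$ satisfies
\[
v(x')\bigl(A-v(x')\bigr)\geq ab.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{polygon1}
The leading exponent $(i,j)$ of any nonzero $f\in H^0(X,mH)$ lies in $mP$. This is clear for (I). For (II), the divisor of $f$ on $X$ is $iC+D$, where $D$ is effective and does not contain $C$. The integer $j$ is the local intersection number of $D$ and $C$ at $p$, so $j\leq(D\cdot C)=2m-2di$, as required.

By Gaussian elimination, the dimension of a space of polynomials equals the number of leading exponents of its nonzero elements. So Lemma \ref{diff_lem} \eqref{diff2} gives
\[
\dim H^0(X,mH-mtF)\leq\#\{(i,j)\in mP\cap\Z^2\mid ai+bj\geq mt\}.
\]
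Letting $m\to\infty$, we obtain
\begin{equation}\label{vol_eq}
\vol(H-tF)\leq 2\area\{(s_1,s_2)\in P\mid as_1+bs_2\geq t\}.
\end{equation}
Since $a,b\geq 0$, the integral of the right side over $t\geq 0$ is
\[
2\int_P(as_1+bs_2)\,ds_1ds_2=(H^{\cdot 2})(a\bar{s}_1+b\bar{s}_2).
\]

\eqref{polygon2}
Put $a':=v(x')$ and $b':=A-a'$. As $c_X(F)=\{p\}$, functions vanishing at $p$ have positive value. Hence $a,b,a',b'>0$ by Lemma \ref{diff_lem} \eqref{diff1}. For small $t>0$, the region in \eqref{vol_eq} is $P$ with a corner of area $t^2/(2ab)$ removed. By assumption, \eqref{vol_eq} is an equality for almost every $t$. Take a sufficiently small such $t>0$, and apply \eqref{vol_eq} also to choice (I) in the chart $\A^2_{x',y'}$. Then
\[
(H^{\cdot 2})-\frac{t^2}{ab}=\vol(H-tF)\leq(H^{\cdot 2})-\frac{t^2}{a'b'},
\]
that is, $a'b'\geq ab$.
\end{proof}

\section{Divisors coming from one-parameter subgroups}\label{product_section}

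Given a standard chart and $m,n\in\Z$, the formula $(x,y)\mapsto(t^{-m}x,t^{-n}y)$ defines an action $\rho_{m,n}$ of $\G_m$ on $X$. Every action of $\G_m$ on $X$ has this form in some standard chart. Indeed, the identity component of $\Aut(X)$ is $\PGL(3)$ or $\PGL(2)\times\PGL(2)$, and its one-parameter subgroups can be diagonalized.

\begin{lemma}\label{product_lem}
Let $v=\ord_F$, and take a standard chart with origin in $c_X(F)$.
\begin{enumerate}
\item\label{product1}
If $v$ is monomial in $(x,y)$, then $F$ is product-type over $(X,0)$.
\item\label{product2}
Suppose that the chart is adapted, and put $u:=y-x^d$. If $v$ is monomial in $(u,x)$ and $v(u)=d\cdot v(x)$, then $F$ is product-type over $(X,\delta C)$ for every $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{product1} we have $v=v_\rho$ for $\rho=\rho_{v(x),v(y)}$. In \eqref{product2}, put $n:=v(x)$ and $\rho:=\rho_{n,dn}$. Then $\rho^*(u^ix^j)=t^{-(dni+nj)}u^ix^j$. So $\rho$ preserves $C$, and $v_\rho=v$.
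\end{proof}

\begin{lemma}\label{C_lem}
For every $\delta$, the divisor $C$ is dreamy and is not product-type over $(X,\delta C)$.
\end{lemma}

\begin{proof}
Write $rL\sim nH$. Then $H^0(X,krL-jC)\simeq H^0(X,(kn-dj)H)$. The monoid $\{(k,j)\in\Z_{\geq 0}^2\mid kn\geq dj\}$ is finitely generated, and the section ring of $H$ is generated in degree one. Hence $C$ is dreamy.

Suppose that $\ord_C=v_\rho$, where $\rho=\rho_{m,n}$ in some standard chart. The zeros and poles of $x$ and $y$ are lines in $\pr^2$, or fibers in $\pr^1\times\pr^1$. So $m=\ord_C(x)=0$ and $n=\ord_C(y)=0$. Then $v_\rho$ is the trivial valuation, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proof_section}

The following statement contains both parts of Theorem \ref{mainthm}. Its last two assertions hold for all prime divisors $F$ over $X$, dreamy or not.

\begin{thm}\label{F_thm}
Let $\delta\in[0,1)\cap\Q$, with $\delta>0$ if $X=\pr^1\times\pr^1$.
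\begin{enumerate}
\item\label{F1}
The pair $(X,\delta C)$ is not K-semistable for $\delta>\delta_0$, and not K-polystable for $\delta\geq\delta_0$.
\item\label{F2}
If $\delta\leq\delta_0$, then $\beta_\delta(F)\geq 0$.
\item\label{F3}
If $\delta<\delta_0$ and $\beta_\delta(F)=0$, then $F$ is product-type over $(X,\delta C)$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1.}
An irreducible curve $B\sim eH$ on $X$ has
\begin{equation}\label{curve_eq}
S(B)=\int_0^{1/e}(1-et)^2\,dt=\frac{1}{3e}.
\end{equation}
In particular,
\[
\beta_\delta(C)=1-\delta-\frac{d+1-d\delta}{3d}=\frac{2}{3}(\delta_0-\delta).
\]
Together with Lemma \ref{C_lem}, this proves \eqref{F1}.

\textbf{Step 2.}
Let $F$, $p$, $v$, $A$ and $S$ be as in \S\ref{surface_section}, and put $c:=v(C)$. Since $d+1-d\delta_0=3/2$, we have
\[
\beta_0(F)=A-(d+1)S,\qquad \beta_{\delta_0}(F)=A-\delta_0c-\frac{3}{2}S.
\]
Proposition \ref{polygon_prop} \eqref{polygon1} for choice (I) reads
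\begin{equation}\label{I_eq}
S\leq\frac{A}{d+1},
\end{equation}
so $\beta_0(F)\geq 0$. If $p\notin C$, then $c=0$, and \eqref{I_eq} gives $\beta_{\delta_0}(F)\geq A/4>0$. If $p\in C$, choice (II) gives
\begin{equation}\label{II_eq}
S\leq\frac{c}{3d}+\frac{2(A-c)}{3}=\frac{2}{3}(A-\delta_0c),
\end{equation}
so $\beta_{\delta_0}(F)\geq 0$. As $\beta_\delta(F)$ is an affine function of $\delta$, assertion \eqref{F2} follows.

\textbf{Step 3.}
Suppose that $0<\delta<\delta_0$ and $\beta_\delta(F)=0$. By Step 2, both $\beta_0(F)$ and $\beta_{\delta_0}(F)$ vanish. Thus $p\in C$, and \eqref{I_eq} and \eqref{II_eq} are equalities. Solving them, we find
\[
A=(d+1)S,\qquad c=d\cdot S.
\]
In particular, the integers $c$ and $A$ satisfy $0<c<A$. So $A\geq 2$, which means that $F$ is not a curve on $X$ and $c_X(F)=\{p\}$.

Take an adapted chart with origin $p$ and put $u:=y-x^d$, so that $v(u)=c$. Proposition \ref{polygon_prop} \eqref{polygon2} for choice (II) gives $v(x)(A-v(x))\geq c(A-c)$. Hence $v(x)$ lies between $A-c=S$ and $c\geq S$. On the other hand, $v(x)\leq A-c$ by Lemma \ref{diff_lem} \eqref{diff1}. Therefore $v(x)=S$, and so
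\[
v(u)+v(x)=A,\qquad v(u)=d\cdot v(x).
\]
By Lemma \ref{diff_lem} \eqref{diff3} and Lemma \ref{product_lem} \eqref{product2}, the divisor $F$ is product-type over $(X,\delta C)$.

\textbf{Step 4.}
It remains to treat the case $X=\pr^2$, $\delta=0$ and $A=3S$. By Lemma \ref{product_lem} \eqref{product1}, it suffices to find a standard chart in which $v$ is monomial. If $F$ is a curve on $X$, then $A=1$, and $F$ is a line by \eqref{curve_eq}. Any standard chart in which $F$ is given by $x=0$ will do.

Suppose that $c_X(F)=\{p\}$, and fix a standard chart with origin $p$. Every nonzero linear form $\ell$ in $x,y$ is the first coordinate of a standard chart with origin $p$. Since $A=3S$, choice (I) gives equality in Proposition \ref{polygon_prop} \eqref{polygon1} for each of these charts. By Proposition \ref{polygon_prop} \eqref{polygon2}, the number $v(\ell)(A-v(\ell))$ is therefore independent of $\ell$.

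If two nonzero linear forms have different values, then they are linearly independent and their values add up to $A$. Taking them as coordinates, we conclude by Lemma \ref{diff_lem} \eqref{diff3}. Otherwise, all nonzero linear forms have the same value $a>0$. A nonzero homogeneous polynomial of degree $n$ in $x,y$ is a product of linear forms, so it has value $na$. The value of any nonzero polynomial is then that of its lowest homogeneous part, and $v$ is monomial in $(x,y)$. This proves \eqref{F3}.
\end{proof}

\end{document}
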